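\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Pui}[1]{#1\{\!\{t\}\!\}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\am}{am}
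\DeclareMathOperator{\sm}{sm}

\title{Resultant multiplicity via Poisson's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Do\u{g}an, Tsigaridas and Zafeirakopoulos expressed the multiplicity of Macaulay's resultant at a system of $n$ forms of equal degree in $n$ variables through the projective degrees of the system.
Their proof intersects two graphs in a product of projective spaces.

We give a short elementary proof of their formula.
Starting from a generic system, we exchange the equations one at a time.
By Poisson's product formula and Hensel's lemma, each exchange raises the order of the resultant by exactly one summand of the formula.
The argument needs no Chow ring, no graph of a rational map, and no information about the smooth points of the resultant hypersurface.

For completeness, we also derive their geometric lower bound and its consequences for tensor eigenvalues.
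\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $n\geq 2$ and $d\geq 1$, write $R_d$ for the forms of degree $d$ in $R\coloneqq\CC[x_1,\dots,x_n]$, and consider a system
\[
\ff=(f_1,\dots,f_n)\in R_d^n,\qquad I\coloneqq(f_1,\dots,f_n)\subset R,\qquad X\coloneqq\Proj(R/I).
\]
The systems with $X\neq\varnothing$ form a hypersurface in $R_d^n$, whose irreducible equation is Macaulay's resultant $\Res$.
We are interested in the multiplicity $\mu(\ff)$ of $\Res$ at $\ff$, that is, the degree of the lowest nonzero homogeneous part of the polynomial $\hh\mapsto\Res(\ff+\hh)$.

For zero-dimensional $X$, Roy \cite{Roy} and Ghidelli \cite{Ghi} showed that $\mu(\ff)\geq\deg X$.
Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} recently determined $\mu(\ff)$ for every $\ff$.
The purpose of this paper is to give a simpler proof of their formula.
The theorems and corollaries stated in this introduction are all theirs.

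The linear case already shows the shape of our argument.

\begin{example}[Determinants]
\label{ex:linear}
For $d=1$ the resultant is the determinant.
Suppose that $\ff$ has rank $r$.
Let $g_1,\dots,g_n$ be general linear combinations of the $f_j$, and let $h_1,\dots,h_n$ be general linear forms.
Then
\[
\det(g_1+th_1,\dots,g_\ell+th_\ell,h_{\ell+1},\dots,h_n)
\]
vanishes at $t=0$ to order $\max(0,\ell-r)$.
As $\ell$ runs from $0$ to $n$, the first $r$ exchanges of a row leave the order unchanged and each later exchange adds one.
The total is $\mu(\ff)=n-r$.
\end{example}

\subsection{Resultant multiplicity via Poisson's formula}

Let $U\coloneqq\PP^{n-1}\setminus X$, and let $g_1,\dots,g_{n-1}$ be general linear combinations of the $f_j$.
The \emph{projective degrees} of $\ff$ are the numbers
\[
y_\ell\coloneqq\deg Y_\ell,\qquad Y_\ell\coloneqq\Proj\bigl(R/((g_1,\dots,g_\ell):I^\infty)\bigr),\qquad 0\leq\ell\leq n-1,
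\]
where $\deg\varnothing=0$.
In geometric terms, one obtains $Y_\ell$ by cutting $U$ with $g_1,\dots,g_\ell$ and taking the scheme-theoretic closure in $\PP^{n-1}$.
The following is \cite[Theorem~1.4]{DTZ}.

\begin{restatable}[Multiplicity formula]{theorem}{mainformula}
\label{thm:main}
The multiplicity of the resultant at any system $\ff\in R_d^n$ is
\[
\mu(\ff)=\sum_{\ell=0}^{n-1}d^{n-\ell-1}\bigl(d^\ell-y_\ell\bigr).
\]
\end{restatable}

The proof in \cite{DTZ}, which is the only earlier one we know of, counts the other points at which a general line through $\ff$ meets the resultant hypersurface.
It uses that these intersections are transverse and occur at systems with a single simple zero, in order to match them with the points where the graphs of two maps meet.
It then shows that the graphs meet transversely and away from the boundary, and computes their classes in the Chow ring of $\PP^{n-1}\times\PP^{n-1}$.

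None of these steps occurs here.
As in Example~\ref{ex:linear}, we follow the order at $t=0$ of
\[
\rho_\ell(t)=\Res(g_1+th_1,\dots,g_\ell+th_\ell,h_{\ell+1},\dots,h_n),
\]
which is $0$ for $\ell=0$ and $\mu(\ff)$ for $\ell=n$.
The resultants $\rho_\ell$ and $\rho_{\ell+1}$ share $n-1$ arguments, and these have $d^{n-1}$ common zeros $p=p(t)$.
By Poisson's formula, each zero raises the order by $\min(1,\ord\ff(p))$.
This contribution is $0$ for the $d^{n-\ell-1}y_\ell$ zeros whose limit lies outside $X$.
The main observation is that it equals $1$ for all the others.
Indeed, if $\ord\ff(p)<1$, then the perturbation $th_i(p)$ can be absorbed into the coefficients of the linear combination $g_i$, and this forces the limit of $p$ to lie outside $X$.

The tools are classical.
The theorems of Bertini and B\'ezout are used only to read $y_\ell$ as a number of solutions.
Beyond them, we need the Newton--Puiseux theorem, Hensel's lemma, and a case of Poisson's formula whose three-line proof we include.

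Several ingredients have precedents.
We restrict to a general line, as is done in \cite{DTZ}, and such perturbations of a degenerate system are familiar from Canny's work \cite{Can}.
Studying the zeros of a deformed system over a field of series is a standard technique in elimination theory; see \cite{CD}, and see \cite{DJS} for orders of the sparse resultant.
Fan \cite{Fan} and Zheng \cite{Zhe} applied Poisson's formula to eigenvalue multiplicities of special tensors.
Equations are treated one after another in the St\"uckrad--Vogel algorithm \cite{Vog} and in Mondal's ordered intersection multiplicities \cite{Mon}, and our telescoping sum parallels the one that describes a local height under a change of metrics \cite{BPS}.
Related computations, which we do not use, are those of multiplicities of discriminants in \cite{AC} and of weights of Chow forms in \cite{Mum}.

\subsection{Estimate by components}

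The formula implies the following bound \cite[Corollary~1.5]{DTZ}, which contains that of Roy and Ghidelli.
Components carry their reduced structure, and $\mult_{X_k}(X)$ is the length of the local ring of $X$ at the generic point of $X_k$.

\begin{restatable}{corollary}{componentbound}
\label{cor:bound}
If $X$ has irreducible components $X_1,\dots,X_c$, then
\[
\mu(\ff)\geq\sum_{k=1}^c\mult_{X_k}(X)\deg(X_k)\,(\dim X_k+1)\,d^{\dim X_k}.
\]
\end{restatable}

\subsection{Multiplicities of tensor eigenvalues}

A tensor $\T\in\CC^n\otimes((\CC^n)^*)^{\otimes d}$ gives a system $\omega\mapsto\T(\omega^{\otimes d})$ in $R_d^n$, which we denote by the same letter.
Fix two such tensors $\T,\ft$ with $\Res(\ft)\neq0$.
For $\lambda\in\CC$, the \emph{eigenscheme} $E(\lambda)\subset\CC^n$ is the affine zero scheme of $\T-\lambda\ft$.
The \emph{algebraic multiplicity} $\am(\lambda)$ is the order of $\Res(\T-s\ft)$ at $s=\lambda$, and the \emph{span multiplicity} $\sm(\lambda)$ is the dimension of the span of the points of $E(\lambda)$.
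The next statement combines Theorem~1.7 and Corollary~1.8 of \cite{DTZ}.

\begin{restatable}{theorem}{tensorbound}
\label{thm:tensor}
If $E(\lambda)$ has irreducible components $E_1,\dots,E_c$, then
\[
\am(\lambda)\geq\sum_{k=1}^c\mult_{E_k}(E(\lambda))\deg(E_k)\dim(E_k)\,d^{\dim E_k-1}\geq\sm(\lambda).
\]
\end{restatable}

The first inequality was conjectured by Canino, Flavi, Galuppi and Luan (see \cite[\S1.3]{DTZ}), strengthening a conjecture of Hu and Ye \cite{HY}.
The inequality $\am(\lambda)\geq\sm(\lambda)$ was conjectured by Qi \cite{Qi}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets out the classical tools.
The new argument is the proof of Theorem~\ref{thm:main} in Section~\ref{sec:formula}.
Corollary~\ref{cor:bound} and Theorem~\ref{thm:tensor} are deduced in Sections~\ref{sec:bound} and~\ref{sec:tensor}, by condensed versions of the arguments in \cite{DTZ}.

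\section{Preliminaries}
\label{sec:prelim}

All forms in $x_1,\dots,x_n$ have degree $d$, and zeros are taken in projective space.
A zero of $n-1$ forms is \emph{simple} if their Jacobian matrix in an affine chart is invertible at that point.

\subsection{Poisson's formula}

The resultant can be normalized to have integer coefficients.
It is irreducible over $\CC$ and homogeneous of degree $d^{n-1}$ in each of its $n$ arguments.
Over any algebraically closed field of characteristic zero, it vanishes exactly at the systems that have a zero.
These facts, for which we refer to \cite[Chapter~3, \S\S2--3]{CLO}, are all that we assume about it.
They give the following case of Poisson's formula.

\begin{lemma}
\label{lem:poisson}
Let $L$ be an algebraically closed field of characteristic zero.
Suppose that $n-1$ forms $F_i$, $i\neq j$, over $L$ have $d^{n-1}$ distinct common zeros, and let $P\subset L^n$ consist of one representative of each.
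Then there is $c\in L$ such that, for every form $G$ over $L$,
\[
\Res(F_1,\dots,F_{j-1},G,F_{j+1},\dots,F_n)=c\prod_{p\in P}G(p).
\]
\end{lemma}
\begin{proof}
The left side is homogeneous of degree $d^{n-1}$ in the coefficients of $G$.
It vanishes on the $d^{n-1}$ distinct hyperplanes $G(p)=0$, so it is divisible by the product on the right.
The quotient is a constant.
\end{proof}

\subsection{Generic systems}

Let $\Bbbk\subset\CC$ be the field generated by the coefficients of $\ff$.
We call elements of a $\Bbbk$-algebra \emph{independent} if they are algebraically independent over $\Bbbk$.
Since $\Bbbk$ is countable, a general choice of complex parameters can always be taken to be independent.
Note also that elements are independent whenever their images under some $\Bbbk$-algebra homomorphism are.

Let $L\supset\Bbbk$ be an algebraically closed field and $0\leq\ell\leq n-1$.
A \emph{generic system of type $\ell$} over $L$ consists of
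\[
\ell\ \text{ forms }\ \sum_{j=1}^n a_{ij}f_j\qquad\text{and}\qquad n-\ell-1\ \text{ forms }\ \sum_{|\alpha|=d}b_{i\alpha}x^\alpha,
\]
where the parameters $a_{ij},b_{i\alpha}\in L$, taken together, are independent.

\begin{lemma}
\label{lem:generic}
A generic system of type $\ell$ has exactly $d^{n-\ell-1}y_\ell$ zeros $[p]\in\PP^{n-1}(L)$ with $\ff(p)\neq0$, and they are simple.
A generic system of type $0$ has exactly $d^{n-1}$ zeros in total.
\end{lemma}
\begin{proof}
The zeros with $\ff(p)\neq0$ are the $L$-points of a scheme over the rational function field $\Bbbk(a,b)$.
The first assertion says that this scheme is finite and reduced of degree $d^{n-\ell-1}y_\ell$, which depends neither on $L$ nor on the embedding of $\Bbbk(a,b)$ in $L$.
We may therefore take $L=\CC$ and choose the parameters generally.

Bertini's theorem states that a general member of a finite-dimensional linear system without base points on a smooth complex variety is a smooth, possibly empty, divisor \cite[III.10.9 and III.10.9.2]{Har}.
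Neither the span of the $f_j$ nor $R_d$ has base points on $U$.
So the first $\ell$ forms cut out a smooth subscheme of $U$ of pure dimension $n-\ell-1$, possibly empty, with closure $Y_\ell$.
The remaining $n-\ell-1$ hypersurfaces meet this subscheme transversely.
Their intersection misses $Y_\ell\cap X$, which has smaller dimension.
By B\'ezout's theorem they meet $Y_\ell$ in $d^{n-\ell-1}\deg Y_\ell$ points.

The second assertion is the first one for $\ell=0$, with $(x_1^d,\dots,x_n^d)$ in place of $\ff$.
\end{proof}

\subsection{Puiseux series}

For a subfield $M\subset\CC$, let $\Pui{M}\coloneqq\bigcup_{m\geq1}M(\!(t^{1/m})\!)$, and put $K\coloneqq\Pui{\CC}$.
The order $\ord u$ of a series is the least exponent occurring in it, with $\ord0=\infty$.
The order of a vector is the least order of its entries.
On the ring $\cO\coloneqq\{u\in K\mid\ord u\geq0\}$, setting $t=0$ is a $\CC$-algebra homomorphism.

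We always represent a point of $\PP^{n-1}(K)$ by a vector $p$ with $\ord p=0$, and we call $[p(0)]\in\PP^{n-1}(\CC)$ its \emph{limit}.
Then $\ord\ff(p)$ does not depend on the representative.
It is nonnegative, and it is zero exactly when the limit lies in $U$.

We use three standard facts.
\begin{enumerate}
\item[(P1)] \emph{Newton--Puiseux theorem.}
If $M$ is algebraically closed, then so is $\Pui{M}$ \cite[Corollary~13.15]{Eis}.
\item[(P2)] \emph{Hensel's lemma.}
Consider a system of $n-1$ forms with coefficients in $\cO$.
Every simple zero of the system at $t=0$ is the limit of exactly one zero in $\PP^{n-1}(K)$.
This is the formal implicit function theorem \cite[Chapter~III, \S4.5]{Bou}, applied in an affine chart over $\CC[\![t^{1/m}]\!]$ for all sufficiently divisible $m$.
\item[(P3)] \emph{No cancellation.}
If $u_1,\dots,u_s\in\Pui{M}$, and $c_1,\dots,c_s\in\CC$ are linearly independent over $M$, then $\ord\sum_ic_iu_i=\min_i\ord u_i$.
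Indeed, the coefficient of the least exponent occurring in any $u_i$ is a nontrivial $M$-linear combination of the $c_i$.
\end{enumerate}

\section{The order of the resultant}
\label{sec:main}

\subsection{Formula via exchanging equations}
\label{sec:formula}

Choose independent complex numbers $a_{ij},b_{i\alpha}$, and set
\[
g_i\coloneqq\sum_{j=1}^na_{ij}f_j,\qquad h_i\coloneqq\sum_{|\alpha|=d}b_{i\alpha}x^\alpha,\qquad 1\leq i\leq n.
\]
For $0\leq\ell\leq n$, define
\[
\rho_\ell\coloneqq\Res(g_1+th_1,\dots,g_\ell+th_\ell,h_{\ell+1},\dots,h_n)\in\CC[t].
\]
Now fix $0\leq\ell\leq n-1$.
The arguments shared by $\rho_\ell$ and $\rho_{\ell+1}$ form the system
\[
\Sigma_\ell\coloneqq(g_1+th_1,\dots,g_\ell+th_\ell,\;h_{\ell+2},\dots,h_n).
\]
We first find out how fast $\ff$ vanishes on the zeros of $\Sigma_\ell$, and then insert the answer into Poisson's formula.

\begin{lemma}
\label{lem:gap}
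Exactly $d^{n-\ell-1}y_\ell$ zeros $[p]\in\PP^{n-1}(K)$ of $\Sigma_\ell$ satisfy $\ord\ff(p)=0$.
All other zeros satisfy $\ord\ff(p)\geq1$.
\end{lemma}
\begin{proof}
Put $N\coloneqq d^{n-\ell-1}y_\ell$.
At $t=0$ the system $\Sigma_\ell$ is generic of type $\ell$ over $\CC$.
By Lemma~\ref{lem:generic}, it then has exactly $N$ zeros in $U$, all simple.
Hence (P2) gives:
\begin{itemize}
\item[$(*)$] Every system over $\cO$ that agrees with $\Sigma_\ell$ at $t=0$ has exactly $N$ zeros at which $\ff$ has order $0$.
\end{itemize}
This includes the first assertion.

For the second, let $[p]$ be a zero of $\Sigma_\ell$ with $\ord f_j(p)<1$ for some $j$.
We must show that $\ord\ff(p)=0$.
The series
\[
\varepsilon_i\coloneqq\frac{t\,h_i(p)}{f_j(p)},\qquad 1\leq i\leq\ell,
\]
have positive order, and $[p]$ is also a zero of
\[
\Sigma'\coloneqq(g_1+\varepsilon_1f_j,\dots,g_\ell+\varepsilon_\ell f_j,\;h_{\ell+2},\dots,h_n).
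\]
The first $\ell$ forms of $\Sigma'$ are linear combinations of $f_1,\dots,f_n$, with $a_{ij}$ replaced by $a_{ij}+\varepsilon_i$.
The parameters of $\Sigma'$ are independent, because their values at $t=0$ are.
Thus $\Sigma'$ is generic of type $\ell$ over $K$, and by Lemma~\ref{lem:generic} it has only $N$ zeros at which $\ff\neq0$.
By $(*)$, the order of $\ff$ is $0$ at all $N$ of them.
Since $f_j(p)\neq0$, the point $[p]$ is one of them.
\end{proof}

\begin{lemma}
\label{lem:step}
We have $\ord\rho_{\ell+1}=\ord\rho_\ell+d^{n-1}-d^{n-\ell-1}y_\ell$.
\end{lemma}
\begin{proof}
Let $M\subset\CC$ be the algebraic closure of the field generated over $\Bbbk$ by the $a_{ij}$ and $b_{i\alpha}$ with $i\neq\ell+1$.
The coefficients of $\Sigma_\ell$ lie in $M[t]$.
They are independent, since at $t=1$ they are the $b_{i\alpha}$, $i\neq\ell+1$, translated by elements of $\Bbbk(a)$.
So $\Sigma_\ell$ is generic of type $0$ over both $\Pui{M}$ and $K$, which are algebraically closed by (P1).
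By Lemma~\ref{lem:generic}, it has $d^{n-1}$ zeros over either field.
We can therefore represent all its zeros in $\PP^{n-1}(K)$ by a set $P\subset\Pui{M}^n$ of $d^{n-1}$ vectors of order $0$.

Lemma~\ref{lem:poisson} gives $c\in K$ such that
\[
\rho_\ell=c\prod_{p\in P}\Bigl(\sum_\alpha b_{\ell+1,\alpha}\,p^\alpha\Bigr),\qquad
\rho_{\ell+1}=c\prod_{p\in P}\Bigl(\sum_ja_{\ell+1,j}\,f_j(p)+\sum_\alpha b_{\ell+1,\alpha}\,tp^\alpha\Bigr).
\]
The numbers $a_{\ell+1,j},b_{\ell+1,\alpha}$ are linearly independent over $M$, and $\min_\alpha\ord p^\alpha=0$.
By (P3), the factor belonging to $p$ has order $0$ in the first product and order $\min(1,\ord\ff(p))$ in the second.
Hence
\[
\ord\rho_{\ell+1}=\ord\rho_\ell+\sum_{p\in P}\min\bigl(1,\ord\ff(p)\bigr).
\]
By Lemma~\ref{lem:gap}, exactly $d^{n-\ell-1}y_\ell$ of these $d^{n-1}$ summands are $0$, and the rest are $1$.
\end{proof}

It remains to add up the steps.

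\mainformula*
\begin{proof}
Write $A\coloneqq(a_{ij})$ and $\hh\coloneqq(h_1,\dots,h_n)$.
By independence, $A$ is invertible and $\rho_0=\Res(\hh)$ is a nonzero constant.
Lemma~\ref{lem:step} therefore gives
\[
\ord\rho_n=\sum_{\ell=0}^{n-1}\bigl(d^{n-1}-d^{n-\ell-1}y_\ell\bigr).
\]
The irreducible polynomials $\FF\mapsto\Res(A\FF)$ and $\FF\mapsto\Res(\FF)$ have the same zeros, so their ratio is a constant $\gamma\neq0$.
Let $Q$ be the lowest nonzero homogeneous part of $\FF\mapsto\Res(\ff+\FF)$.
Then
\[
\rho_n=\Res(A\ff+t\hh)=\gamma\Res(\ff+tA^{-1}\hh)=\gamma\,Q(A^{-1}\hh)\,t^{\mu(\ff)}+O(t^{\mu(\ff)+1}).
\]
As $Q$ has coefficients in $\Bbbk$, independence gives $Q(A^{-1}\hh)\neq0$.
Thus $\ord\rho_n=\mu(\ff)$.
\end{proof}

\subsection{Lower bound by components}
\label{sec:bound}

As in \cite{DTZ}, the bound comes from comparing consecutive projective degrees.

\componentbound*
\begin{proof}
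For $\ff=0$ both sides equal $nd^{n-1}$, so let $\ff\neq0$.
Take $g_1,\dots,g_{n-1}$ general.
As in the proof of Lemma~\ref{lem:generic}, each $Y_r$ is empty or reduced of pure codimension $r$, and none of its components lies in $X$.
For $1\leq r\leq n-1$, let $e_r$ be the sum of $\mult_{X_k}(X)\deg(X_k)$ over the components of codimension $r$.
We claim that
\begin{equation}
\label{eq:drop}
dy_{r-1}\geq y_r+e_r.
\end{equation}
The form $g_r$ vanishes on no component of $Y_{r-1}$.
It therefore cuts out a subscheme $W\subset Y_{r-1}$ of degree $dy_{r-1}$, all of whose components have codimension $r$ in $\PP^{n-1}$.
Since $W\cap U=Y_r\cap U$, the components meeting $U$ contribute $y_r$ to this degree.

Suppose that $\codim X_k=r$, and let $(S,\mathfrak m)$ be the local ring of $\PP^{n-1}$ at the generic point of $X_k$.
It is regular of dimension $r$, and $\mathfrak m$ is its only prime containing $IS$.
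By Krull's height theorem, a minimal prime of $(g_1,\dots,g_{r-1})S$ has height at most $r-1$, so it differs from $\mathfrak m$.
It thus belongs to a component of $Y_{r-1}$ and has height exactly $r-1$.
In a regular local ring, an ideal of height $r-1$ with $r-1$ generators has no embedded primes \cite[Corollary~18.14]{Eis}.
Hence saturating by $IS$ does not change $(g_1,\dots,g_{r-1})S$, and the ideal of $W$ in $S$ is $(g_1,\dots,g_r)S\subset IS$.
So $X_k$ is a component of $W$ of multiplicity at least $\mult_{X_k}(X)$, which proves \eqref{eq:drop}.

Since $y_0=1$, induction on $\ell$ turns \eqref{eq:drop} into $d^\ell-y_\ell\geq\sum_{r=1}^\ell d^{\ell-r}e_r$.
Theorem~\ref{thm:main} now gives
\[
\mu(\ff)\geq\sum_{r=1}^{n-1}(n-r)\,d^{n-r-1}e_r.
\]
This is the assertion, because a component of codimension $r$ has dimension $n-r-1$.
\end{proof}

\section{Consequences for tensor eigenvalues}
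\label{sec:tensor}

We keep the tensors $\T,\ft$ of the introduction and follow \cite[\S4]{DTZ}.

\tensorbound*
\begin{proof}
Let $\ff\coloneqq\T-\lambda\ft$.
If $X=\varnothing$, then $E(\lambda)$ is supported at the origin and all three quantities are zero.
Otherwise the $E_k$ are the cones over the components $X_k$ of $X$.
They have the same degrees and multiplicities, and $\dim E_k=\dim X_k+1$.
Restricting a polynomial to a line cannot lower its order at a point, so $\am(\lambda)\geq\mu(\ff)$.
The first inequality now follows from Corollary~\ref{cor:bound}.

The degree of an irreducible projective variety exceeds its codimension in its linear span \cite[Proposition~0]{EH}.
Hence
\[
\dim\operatorname{span}(E_k)\leq\dim E_k+\deg E_k-1\leq\deg(E_k)\dim(E_k).
\]
Summing over $k$ gives the second inequality.
\end{proof}

\end{document}
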